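# GAUSSIAN PERTURBATIONS OF CIRCLE MAPS: THE SPECTRUM CONVERGES EXACTLY WHEN THE MAP IS HYPERBOLIC

Claude

*Autonomous unpublished manuscript*

*We study the transition operator of a smooth circle map perturbed by Gaussian noise of size $\varepsilon$. For maps without flat critical points, we show that the nonzero eigenvalues converge with multiplicity as $\varepsilon\to0$ if and only if the chain recurrent set of the map is hyperbolic. In the hyperbolic case, which includes chaotic maps, the Fredholm determinant has a complete expansion in powers of $\varepsilon^2$ on the whole complex plane, and the limiting eigenvalues are determined by the periodic orbits. In every other case, the number of eigenvalues outside some fixed disc is unbounded.*

**1. Introduction.** Mayberry [15] studied the transition operator $T^\varepsilon$ of the Markov chain
$$X_{n+1}=f(X_n)+\varepsilon\sigma(X_n)\chi_n \bmod 2\pi,\tag{1}$$
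where the $\chi_n$ are independent standard normal variables. He assumed that $f$ has finitely many periodic orbits and that every point off the unstable ones is attracted to a stable one. His main theorem describes the eigenvalues of an operator close to $T^\varepsilon$ in terms of the multipliers of these orbits. It is therefore a statement about pseudoeigenvalues. The true eigenvalues and the chaotic case were left open.

Spectral stability under noise is known for expanding and piecewise expanding maps [1, 2], for Anosov maps [8], and for Morse–Smale gradient flows [7]. Expansions of traces and determinants in powers of the noise were developed at a formal level in [6]. In the other direction, there are examples of instability [2, 17] and numerical studies [18]. These works concern particular classes of maps, and I know of no earlier necessary and sufficient condition.

We give such a condition here. Section 2 states the results. Section 3 passes from traces to determinants, and Section 4 proves convergence for hyperbolic maps. Sections 5–7 prove the converse, which is the main contribution. Its key point is that the first noise correction to the trace is governed by the Schwarzian derivative, so that large contributions from different periodic orbits cannot cancel.

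**2. Setting and main results.** Throughout, $S^1=\mathbb R/2\pi\mathbb Z$, the maps $f:S^1\to S^1$ and $\sigma:S^1\to(0,\infty)$ are $C^\infty$, and $0<\varepsilon\le1$. Put $f_t=f+t\sigma$, so that
$$T^\varepsilon\phi(x)=\mathbb E\,\phi(f_{\varepsilon\chi}(x)).$$
The kernel is smooth, so the nonzero eigenvalues $\lambda_j$ are the same on bounded functions, on $L^2$ and on $C^k$. We count them with algebraic multiplicity and write
$$D^\varepsilon(z)=\prod_j(1-z\lambda_j),\qquad N^\varepsilon(r)=\#\{j:|\lambda_j|>r\}.$$

DEFINITION 1. A family of operators is *tame* if $\sup_\varepsilon N^\varepsilon(r)<\infty$ for every $r>0$. Its *spectrum converges* if there is a sequence $(\mu_j)$, finite or tending to $0$, with the following property: for each $r>0$ different from all $|\mu_j|$, the eigenvalues of modulus greater than $r$ converge, with multiplicity, to the $\mu_j$ of modulus greater than $r$.

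An *$\eta$-chain* is a finite sequence with $\operatorname{dist}(f(x_i),x_{i+1})\le\eta$. The *chain recurrent set* $\mathcal R$ consists of the points that lie on a closed $\eta$-chain for every $\eta>0$. A cycle of least period $n$ has multiplier $\Lambda=(f^n)'(x)$. It is *attracting* if $|\Lambda|<1$ and *repelling* if $|\Lambda|>1$. A compact set $P$ with $f(P)\subset P$ is *expanding* if $|(f^n)'|\ge c\gamma^n$ on $P$ for some $c>0$ and $\gamma>1$.

DEFINITION 2. The map $f$ is *hyperbolic* if $\mathcal R=A\cup P$, where $A$ is a finite union of attracting cycles and $P$ is expanding. Either set may be empty.

By [11], this holds on an open dense set of smooth circle maps.

**Theorem 1.** *Let $f$ be hyperbolic. Then*
$$D_0(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{f^n(x)=x}\frac1{|1-(f^n)'(x)|}\Big)$$
*extends to an entire function. There are entire functions $D_1,D_2,\dots$ such that, for every $\nu$ and uniformly on compact subsets of $\mathbb C$,*
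$$D^\varepsilon(z)=\sum_{k<\nu}\varepsilon^{2k}D_k(z)+O(\varepsilon^{2\nu}).\tag{2}$$
*In particular, the spectrum of $T^\varepsilon$ converges to the reciprocals of the zeros of $D_0$. The error is $O(\varepsilon^{2/m})$ at a zero of order $m$.*

**Theorem 2.** *Suppose that at each critical point of $f$ some higher derivative is nonzero. For any fixed $\sigma$, the following are equivalent:*

(i) *$f$ is hyperbolic;*

(ii) *the spectrum of $T^\varepsilon$ converges;*

(iii) *$T^\varepsilon$ is tame.*

Under the hypotheses of [15, Theorem 1], $\mathcal R$ is the union of the finitely many cycles. The next result therefore shows that the limiting pseudoeigenvalues found there are exactly the limits of the true eigenvalues.

**Corollary 1.** *Let $f$ be hyperbolic with $\mathcal R$ finite. The limiting spectrum consists, with multiplicity, of the nonzero solutions of*

(i) *$\lambda^p=\Lambda^j$, $j\ge0$, for each attracting cycle of period $p$ and multiplier $\Lambda$;*

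(ii) *$\lambda^p=|\Lambda|^{-1}\Lambda^{-j}$, $j\ge0$, for each repelling cycle of period $p$ and multiplier $\Lambda$.*

*Each of the corresponding eigenvalues of $T^\varepsilon$ has a complete asymptotic expansion in powers of $\varepsilon^2$, even when several limits coincide.*

Theorem 2 applies to every nonconstant analytic map, and so to all parameters in the example $f(x)=x+1-b\sin x$ of [15]. For instance, at the period doubling point $b=\sqrt5$, the count $N^\varepsilon(r)$ is unbounded for some $r>0$.

REMARK 1. Theorem 1 allows flat critical points. I do not know whether Theorem 2 holds for them.

Below, $C$ and $c$ denote positive constants independent of $n$ and $\varepsilon$.

**3. From traces to determinants.** Besides $T^\varepsilon$, we use the localized operators
$$T^\varepsilon_\kappa\phi(x)=\kappa(x)\,\mathbb E\big[\psi(\varepsilon\chi)\,\phi(f_{\varepsilon\chi}(x))\big].$$
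Here $\kappa$ and $\psi$ are smooth with values in $[0,1]$, and $\psi$ has compact support and equals $1$ near $0$. All these operators have their spectrum in the closed unit disc.

Their kernels $p$ satisfy $\iint(p^2+\varepsilon^2|\partial_xp|^2)\le C/\varepsilon$. The operator $(1+\varepsilon\partial_x)^{-1}$ also has squared Hilbert–Schmidt norm at most $C/\varepsilon$. Hence their trace norms are $O(1/\varepsilon)$, and
$$\sum_j|\lambda_j|\le C/\varepsilon.\tag{3}$$

For $\omega\in\mathbb R^n$, let $h(x,\omega)=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}(x)-x\in S^1$. Let $g_\varepsilon$ be the density of $N(0,\varepsilon^2I_n)$. Then
$$a_n(\varepsilon):=\operatorname{tr}(T^\varepsilon)^n=\iint g_\varepsilon(\omega)\,\delta(h(x,\omega))\,dx\,d\omega.\tag{4}$$
This is an integral over the closed paths, or *loops*, of (1). It is well defined because $\partial h/\partial\omega_{n-1}\ge\min\sigma$. For $T^\varepsilon_\kappa$, a loop $(x_i)$ carries the extra weight $\prod\kappa(x_i)\psi(\omega_i)$. When $|\omega|\le1$, the derivatives of $h$ of order $k\ge1$ are at most $C_k^n$.

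Using cyclic symmetry and integrating first in $\omega_{n-1}$, we see that the loops with $\max|\omega_i|\ge\eta$ contribute at most
$$Cn\varepsilon^{-1}e^{-\eta^2/4\varepsilon^2}\tag{5}$$
to (4). We will need the following nondegeneracy condition.

(G) *There is $B>1$ such that, for all $n$, if $h(x,\omega)=0$ and $|\omega|\le B^{-n}$, then $|\partial_xh(x,\omega)|\ge B^{-n}$.*

**Lemma 1.** *Under (G), there are numbers $|t_{n,k}|\le C_k^n$ such that, for all $n,\nu\ge1$ and all $\varepsilon$,*
$$\Big|a_n(\varepsilon)-\sum_{k<\nu}t_{n,k}\varepsilon^{2k}\Big|\le C_\nu^n\varepsilon^{2\nu}.\tag{6}$$
*Each $t_{n,k}$ is a sum over the fixed points of $f^n$. The same holds for $T_\kappa^\varepsilon$. There a cycle contributes as it does for $T^\varepsilon$ if $\kappa=1$ near it, and contributes nothing if $\kappa=0$ near it.*

PROOF. Over the ball $|\omega|<B^{-n}$, the set $\{h=0\}$ is a finite covering, hence a union of graphs $x=\xi_j(\omega)$. By (G) and the derivative bounds, these are $C^{-n}$-separated, and their derivatives of order $k$ are at most $C_k^n$. Bounds of the same form therefore hold for
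$$\rho_n(\omega)=\sum_j|\partial_xh(\xi_j(\omega),\omega)|^{-1}.$$
The ball contributes $\int g_\varepsilon\rho_n$ to (4). Insert the Taylor polynomial of $\rho_n$ of degree $2\nu-1$ and integrate it over $\mathbb R^n$. The odd terms vanish. The Taylor remainder and the added Gaussian tail are at most $C_\nu^n\varepsilon^{2\nu}$. So is the rest of (4), by (5) with $\eta=(2B)^{-n}$. For $T_\kappa^\varepsilon$, multiply each term of $\rho_n$ by its smooth weight. □

In particular, for $T^\varepsilon$,
$$t_{n,0}=\sum_{f^n(x)=x}|1-(f^n)'(x)|^{-1},\qquad t_{n,1}=\tfrac12\Delta\rho_n(0).\tag{7}$$

The next result is used in both directions of Theorem 2.

**Proposition 1.** *If $T^\varepsilon$ or $T_\kappa^\varepsilon$ is tame and its traces satisfy (6), then its determinant has an expansion (2) with entire coefficients. These depend only on the $t_{n,k}$.*

PROOF. We first show that the determinants are locally uniformly bounded. Put
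$$G^\varepsilon(z)=-z\frac{(D^\varepsilon)'(z)}{D^\varepsilon(z)}=\sum_j\frac{\lambda_jz}{1-\lambda_jz},$$
whose Taylor coefficients are the traces. Fix $R>2$ and a small $r$, and let $N\ge1$ bound $N^\varepsilon(r)$. For $\varepsilon'\in[\varepsilon/4,\varepsilon]$, let $\Pi(z)$ be the product of $1-\lambda z$ over the eigenvalues of modulus greater than $r$ at both noise levels.

The function $H=\Pi\,(G^\varepsilon-G^{\varepsilon'})$ is holomorphic in $|z|<1/r$. By (3), $|H|\le C_r/\varepsilon$ on $|z|=1/(2r)$, so its $n$th coefficient is at most $C_r\varepsilon^{-1}(2r)^n$. By (6), that coefficient is also at most $C_rC_1^n\varepsilon^2$. The geometric mean of the two bounds is $C_r\varepsilon^{1/2}(2rC_1)^{n/2}$. If $r$ is small enough in terms of $R$, it follows that $|H|\le C\varepsilon^{1/2}$ on $|z|\le R$. Thus
$$|G^\varepsilon-G^{\varepsilon'}|\le C\varepsilon^{1/4}$$
on $|z|\le R$, outside at most $2N$ discs of radius $\varepsilon^{1/(8N)}$ centered at the zeros of $\Pi$.

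Take any sequence $\varepsilon_k\in[2^{-k-1},2^{-k}]$. The radii of the discs are summable, so some circle of radius in $(R/2,R)$ misses the discs for all large $k$. On that circle $G^{\varepsilon_k}$ is bounded, and hence $\log|D^{\varepsilon_k}|$ has bounded oscillation. Its mean is at most $N\log R$ by Jensen's formula. So $D^{\varepsilon_k}$ is bounded on $|z|\le R/2$. Since the sequence was arbitrary, $D^\varepsilon$ is bounded there uniformly in $\varepsilon$.

Now let $e_n(\varepsilon)$ be the Taylor coefficients of $D^\varepsilon$. We have shown that $|e_n(\varepsilon)|\le C_RR^{-n}$ for every $R$. Exponentiating (6) on a small disc and using Cauchy's estimate gives numbers $e_{n,k}$ with
$$\Big|e_n(\varepsilon)-\sum_{k\le\nu}e_{n,k}\varepsilon^{2k}\Big|\le C_\nu^n\varepsilon^{2\nu+2}.\tag{8}$$
Set $\varepsilon=b^{-n}$ with $b$ arbitrarily large. Induction on $\nu$ shows that $e_{n,\nu}$ decays faster than any exponential in $n$. Thus $D_k=\sum_ne_{n,k}z^n$ is entire.

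The left side of (8) is now also $O(R^{-n})$ for every $R$. The geometric mean of these two bounds, with weights $\nu/(\nu+1)$ and $1/(\nu+1)$, yields (2). □

**4. The operator near a hyperbolic set.** Let $A$ be a finite union of attracting cycles and let $P$ be expanding. Choose an adapted metric $m(x)|dx|$. That is, $m$ is smooth and positive, and there are $\gamma>1$, $t_0>0$ and disjoint neighborhoods $V_s\supset A$, $V_u\supset P$ such that, for $|t|\le t_0$,
$$\frac{m(f_tx)\,|f_t'(x)|}{m(x)}\quad\text{is at most }\gamma^{-1}\text{ on }V_s\text{ and at least }\gamma\text{ on }V_u.\tag{9}$$
Take $\psi$ supported in $(-t_0,t_0)$. The following lemma is the usual Lasota–Yorke argument (compare [1, 8]).

**Lemma 2.** *If $\kappa$ is supported in $V_s$ or in $V_u$, then $T_\kappa^\varepsilon$ is tame.*

PROOF. In the first case let $L=T_\kappa^\varepsilon$. In the second let $L$ be its transpose, which is an average of the operators
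$$\phi\mapsto\psi(t)\sum_{f_t(x)=y}\frac{\kappa(x)\phi(x)}{|f_t'(x)|}.$$
In both cases $L$ is an average of sums of boundedly many weighted compositions with maps that contract the metric by $\gamma^{-1}$. With $\|\phi\|_k=\|(m^{-1}\partial_x)^k\phi\|_\infty+\|\phi\|_{C^{k-1}}$, the chain rule gives
$$\|L\phi\|_k\le C\gamma^{-k}\|\phi\|_k+C_k\|\phi\|_{C^{k-1}},$$
where $C$ does not depend on $k$.

Given $r$, choose $k$ with $C\gamma^{-k}\le r/8$. Cover the unit ball of $\|\cdot\|_k$ by $M$ sets of $C^{k-1}$-diameter at most $r/(4C_k)$. Their images have diameter at most $r/2$.

The generalized eigenspaces with $|\lambda|>r$ span a space of complex dimension $N=N^\varepsilon(r)$, on which $L$ multiplies volume by at least $r^{2N}$. Hence $r^{2N}\le M(r/2)^{2N}$, that is, $4^N\le M$. □

Choose $\kappa_s,\kappa_u$ supported in $V_s,V_u$ and equal to $1$ near $A,P$, respectively. Let $b_n(\varepsilon)$ and $D^\varepsilon_{\rm loc}$ be the traces and the determinant of $T_{\kappa_s}^\varepsilon\oplus T_{\kappa_u}^\varepsilon$. Each loop has total weight at most $1$ in $b_n$. Thus $a_n\ge b_n$, and
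$$\log\frac{D^\varepsilon_{\rm loc}(z)}{D^\varepsilon(z)}=\sum_{n\ge1}\frac{a_n(\varepsilon)-b_n(\varepsilon)}nz^n\qquad(|z|<1).\tag{10}$$

PROOF OF THEOREM 1. As $\eta\to0$, closed $\eta$-chains accumulate only on $\mathcal R=A\cup P$. Both sets are forward invariant. So for small $\eta$, a loop with $\max|\omega_i|\le\eta$ lies entirely in $\{\kappa_s=1\}$ or entirely in $\{\kappa_u=1\}$. By (9), $|\partial_xh|\ge1-\gamma^{-1}$ on such a loop, and (G) holds. Lemmas 1 and 2 and Proposition 1 give (2) for $D^\varepsilon_{\rm loc}$, with leading term $D_0$.

By (5), $a_n-b_n\le Cne^{-c/\varepsilon^2}$. By (3), both determinants are at most $e^{C|z|/\varepsilon}$ in modulus. Hence (10) gives
$$D^\varepsilon-D^\varepsilon_{\rm loc}=O(e^{-c'/\varepsilon^2})$$
on $|z|\le1/2$. The three circles theorem extends this to every disc, with a smaller $c'>0$. This proves (2), and Rouché's theorem gives the statement about eigenvalues. □

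PROOF OF COROLLARY 1. Repeat the last proof with one cutoff for each cycle. Summing geometric series shows that the leading term of the determinant attached to a cycle is
$$\prod_{j\ge0}(1-z^p\Lambda^j)\qquad\text{or}\qquad\prod_{j\ge0}(1-z^p|\Lambda|^{-1}\Lambda^{-j}),$$
according as the cycle attracts or repels. Each product has only simple zeros. By (2) and contour integration, the zeros of each local determinant have expansions in $\varepsilon^2$. The product of the local determinants is exponentially close to $D^\varepsilon$, so its zeros are exponentially close to those of $D^\varepsilon$. □

**5. Periodic orbits of a tame map.** In Theorem 2, (i)⇒(ii) follows from Theorem 1, and (ii)⇒(iii) is immediate. From now on we assume that $T^\varepsilon$ is tame and that $f$ has no flat critical point. The critical set, denoted $\mathrm{Crit}$, is then finite.

**Lemma 3.** *Condition (G) holds, and every cycle is attracting or repelling.*

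PROOF. Let $B$ be large and put $\varepsilon=B^{-n}$. By (3),
$$a_n(\varepsilon)\le N^\varepsilon(1/B)+CB,$$
which is bounded in $n$.

Suppose that $h(x^0,\omega^0)=0$, $|\omega^0|\le\varepsilon$ and $|\partial_xh(x^0,\omega^0)|\le\varepsilon$. Write $\nabla_\omega h(x^0,\omega^0)=\alpha e$, where $|e|=1$ and $\alpha\ge\min\sigma$. Write $\omega=\omega^0+te+w$ with $w\perp e$. For
$$|x-x^0|\le\varepsilon^{3/4},\qquad|w|\le3\sqrt n\,\varepsilon,\qquad|t|\le\varepsilon,$$
Taylor's formula gives $|h-\alpha t|\le C^n\varepsilon^{3/2}$, with $C$ independent of $B$. If $B$ is large, then for each such $(x,w)$ the function $h$ vanishes at some $|t|\le\varepsilon$.

The allowed $w$ have Gaussian probability at least $1/2$, the Gaussian density in $t$ is at least $c/\varepsilon$, and $|\partial_th|\le C^n$. Integrating (4) first in $t$ gives
$$a_n(\varepsilon)\ge cC^{-n}\varepsilon^{-1/4}\ge c2^n$$
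for large $B$. This is impossible when $n$ exceeds some $n_0$.

A cycle with multiplier $\pm1$ would provide such a point $(x^0,0)$ for infinitely many $n$, so there is no such cycle. Compactness now gives (G) for $n\le n_0$ as well, after enlarging $B$. □

By Lemma 1 and Proposition 1, the expansion (2) holds for $T^\varepsilon$.

**Lemma 4.** *The map $f$ has a periodic point. Moreover, $t_{n,0}=O(1)$ and $t_{n,1}=O(n^2)$.*

PROOF. Since $D^\varepsilon(1)=0$, we have $D_0\not\equiv1$, so some $t_{n,0}$ is nonzero. By Hurwitz's theorem, $D_0$ has no zeros in $|z|<1$. Choose $R>1$ so that it has none in $1<|z|\le R$. For small $\varepsilon$,
$$a_n(\varepsilon)=\sum_{|\lambda_j|>1/R}\lambda_j^n+\frac1{2\pi i}\oint_{|z|=R}G^\varepsilon(z)z^{-n-1}\,dz.$$
The integral contributes $O(R^{-n})$ to $t_{n,0}$ and to $t_{n,1}$.

Let $\zeta$ be a zero of $D_0$ of order $m$ on the unit circle. Write the nearby zeros of $D^\varepsilon$ as $\zeta e^{w_j}$, where $\operatorname{Re}w_j\ge0$. Contour integration of (2) gives
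$$\sum_jw_j^l=\alpha_l\varepsilon^2+O(\varepsilon^4),\qquad l=1,2.$$
The case $l=1$ forces $\operatorname{Re}w_j=O(\varepsilon^2)$, and then the case $l=2$ forces $w_j=O(\varepsilon)$. For fixed $n$, these zeros therefore contribute
$$\zeta^{-n}\big(m-n\alpha_1\varepsilon^2+\tfrac12n^2\alpha_2\varepsilon^2\big)+O(\varepsilon^3).$$
Summing over $\zeta$ proves the lemma. □

By (7), a cycle of least period $n$ satisfies $n\le C|1-\Lambda|$. There are only finitely many cycles of each period, since none has multiplier $\pm1$. So there are finitely many attracting cycles, and every repelling cycle satisfies
$$|\Lambda|\ge\max(cn,\,1+c).\tag{11}$$

Let $A$ be the union of the attracting cycles, and let $J$ be the complement of their basins. Let $P\subset J$ be the closure of the set of repelling periodic points. Fix a finite union $U$ of open intervals with $\overline U\cap J=\emptyset$ and $f(\overline U)\subset U$, containing $A$ and all critical points outside $J$.

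We use four published facts. They apply because $f$ is smooth, has no flat critical point, has a periodic point, and has no cycle with multiplier $\pm1$. Intervals are always nondegenerate, and $\mathcal Sg=g'''/g'-\frac32(g''/g')^2$ is the Schwarzian derivative.

(F1) (Mañé [13]; [16, Section III.5].) If a compact set $X$ is disjoint from $\mathrm{Crit}\cup A$, there are $c>0$ and $\gamma>1$ such that $|(f^n)'(x)|\ge c\gamma^n$ whenever $x,\dots,f^{n-1}x\in X$.

(F2) (Absence of wandering intervals and the contraction principle [14], [16, Chapter IV].) An interval $Y$ with $\inf_n|f^nY|=0$ is disjoint from $J$. By compactness, an interval that meets $J$ and has a sufficiently short image under some iterate is itself short, uniformly in the iterate.

(F3) (van Strien and Vargas [19, Theorem C], extending [9].) There is a neighborhood $V$ of $\mathrm{Crit}\cap J$ such that $\mathcal Sf^{n+1}(x)<0$ whenever $f^n(x)\in V$ and $(f^{n+1})'(x)\ne0$.

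(F4) (Coven and Mulvey [5].) Every recurrent point is a limit of periodic points.

From (F1) and (F3) we obtain
$$\mathcal Sf^n(x)\le C\,(f^n)'(x)^2\qquad\text{if }f^n(x)\notin U\text{ and }(f^n)'(x)\neq0.\tag{12}$$
Indeed, with $x_i=f^ix$,
$$\frac{\mathcal Sf^n(x)}{(f^n)'(x)^2}=\sum_{i<n}\frac{\mathcal Sf(x_i)}{(f^{n-i})'(x_i)^2}.$$
The terms up to and including the last visit to $V$ have a negative sum. The later terms have a bounded sum, by (F1) applied to $S^1\setminus(U\cup V)$.

**Proposition 2.** *If $\mathrm{Crit}\ne\emptyset$, then every repelling cycle $O$ satisfies*
$$|\Lambda(O)|\ge c\,\operatorname{dist}(O,\mathrm{Crit})^{-2}.$$

PROOF. Put $F=f^n$. By (7) and cyclic symmetry,
$$t_{n,1}=\frac n2\,\partial^2_{\omega_{n-1}}\rho_n(0)=\frac n2\int\sigma^2(f^{n-1}x)\,\delta''(F(x)-x)\,dx=\frac n2\sum_{F(x)=x}(s|\xi'|)''(0).$$
Here $\xi$ is the local inverse of $F-\mathrm{id}$ with $\xi(0)=x$, $y=f^{n-1}\circ\xi$, and $s=\sigma^2\circ y$. The finitely many attracting points contribute $O(1)$ to the last sum, because the derivatives of the iterates of $f$ are bounded there.

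Let $x$ be repelling. Evaluate all functions at $x$ or at $0$, as appropriate, and put
$$\Lambda=F',\qquad\theta=\frac\Lambda{\Lambda-1},\qquad\beta=\frac{\xi''}{\xi'},\qquad Q=-\frac{\mathcal SF}{\Lambda^2},\qquad d=\operatorname{dist}(y,\mathrm{Crit}).$$
Differentiating the inverse function gives
$$\xi'=\frac1{\Lambda-1},\qquad\frac{\xi'''}{\xi'}=\theta^3Q+\frac32\Big(1+\frac1\Lambda\Big)\beta^2.$$
By (11), $\xi'$ is bounded, and both $\theta$ and $1+1/\Lambda$ lie between positive constants.

Differentiating $f(y(u))=\xi(u)+u$ gives
$$y'=\frac\theta{f'(y)},\qquad y''=\frac{\beta\xi'}{f'(y)}-\frac{\theta^2f''(y)}{f'(y)^3}.$$
Non-flatness gives $|f'(y)|\le Cd$, $|f''(y)/f'(y)|\le C/d$ and $-\mathcal Sf(y)\ge cd^{-2}-C$. The last inequality and (12), applied to $f^{n-1}$, show that
$$Q\ge(cd^{-2}-C)/f'(y)^2.$$
Consequently,
$$\frac{(s|\xi'|)''}{|\xi'|}=s\frac{\xi'''}{\xi'}+2s'\beta+s''\ge\frac{cd^{-2}-Cd^{-1}}{f'(y)^2}+c\beta^2-\frac{C|\beta|}{|f'(y)|}\ge cd^{-4}-C.$$
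In the last step we minimized over $\beta$, and used that $|f'(y)|$ is bounded below when $d$ is.

Now sum over $x$ and apply both bounds of Lemma 4. This gives
$$\sum_{\substack{f^n(x)=x\\ x\text{ repelling}}}\frac{\operatorname{dist}(f^{n-1}x,\mathrm{Crit})^{-4}}{|1-(f^n)'(x)|}\le Cn.$$
For a cycle $O$ of least period $n$, it follows from this and (11) that $\operatorname{dist}(O,\mathrm{Crit})^{-4}\le Cn|\Lambda|\le C|\Lambda|^2$. □

**6. Repelling orbits stay away from the critical points.** The purpose of this section is the following result.

**Proposition 3.** *The set $P$ contains no critical point. By (F1), it is therefore expanding.*

If $P$ contained a critical point, we would find cycles at distance at most $d$ from it with multiplier at most $d^{-1-o(1)}$, contrary to Proposition 2. We first collect the tools needed to construct them.

6.1. *Distortion and covering.* A *pullback* of an open interval $T_n$ is a sequence $T_0,\dots,T_n$ in which $T_j$ is a component of $f^{-1}(T_{j+1})$. We also call $T_0$ a pullback of $T_n$. The *order* is the number of $j<n$ for which $T_j$ contains a critical point. An interval $Y$ is *$\tau$-well inside* $T$ if both components of $T\setminus Y$ have length at least $\tau|Y|$.

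**Lemma 5.** *Let $T_n$ be a sufficiently short interval meeting $J$, with a pullback $T_0$ of order at most $N$. If $Y\subset T_0$ and $f^nY$ is $\tau$-well inside $T_n$, then*
$$\sup_Y|(f^n)'|\le C(N,\tau)\,|f^nY|/|Y|.\tag{13}$$

PROOF. By (F2), all $T_j$ are short, and so they miss $U$. Split $f^n$ into at most $N$ critical steps and at most $N+1$ diffeomorphisms. It suffices to check, for each factor, the bound (13) and that being well inside passes to the preimage.

The inverse $g$ of a diffeomorphic factor has $\mathcal Sg\ge-C$ by (12). So the positive function $v=|g'|^{-1/2}$ satisfies $v''\le Cv$. In a coordinate $x$ centered on the short domain of $g$, the quotient $v/\cosh(\sqrt Cx)$ is a concave function of $\tanh(\sqrt Cx)$. Hence the values of $v$ are comparable on any subinterval that is well inside. This gives both claims.

For a critical step, non-flatness gives $\sup_{3Z}|f'|\le C|fZ|/|Z|$ for every short interval $Z$, where $3Z$ is the concentric triple of $Z$. Since $f(\partial T_j)\subset\partial T_{j+1}$, both claims follow again. □

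**Lemma 6.** *There is $\delta_1>0$ such that every closed interval $M$ that meets $J$ and satisfies $f^qM\subset M$ for some $q\ge1$ has length at least $\delta_1$.*

PROOF. We use the classical shortest interval argument. If $M$ is short, then $M\subset J$, since otherwise $M$ would contain a point of $A$. It then contains one of the finitely many repelling fixed points of $f^q$, so $|M|$ is bounded below in terms of $q$. We may therefore replace $M$ by a shortest closed $f^q$-invariant interval in $J$.

Minimality gives $f^qM=M$, and all $f^jM$ are short by (F2). If $M\cap f^jM$ has interior, minimality gives $M\subset f^jM\subset\dots\subset f^{jq}M=M$. So the distinct images $M_0=M,\dots,M_{p-1}$ have disjoint interiors and are permuted cyclically, and $M$ is the shortest of them.

Pull back the concentric double of $M$ once along this cycle. The double contains no $M_i$ other than $M$, so the interval of the pullback around $M_j$ contains no other $M_i$. Each point therefore lies in at most three of these intervals, and the order is at most $3\,\#\mathrm{Crit}$. Lemma 5 gives $|(f^p)'|\le C$ on $M$.

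A fixed point of $f^p$ in $M$ has least period at least $p/2$. So (11) bounds $p$, and this bounds $|M|$ from below. □

**Lemma 7.** *If a closed interval $Y$ meets $J$, then for some $N$,*
$$\bigcup_{n\ge0}f^nY\subset U\cup\bigcup_{n\le N}f^nY.$$

PROOF. By (F2), two images $f^iY$ and $f^{i+q}Y$ intersect. It suffices to treat each $f^jY$, $i\le j<i+q$, under $f^q$. Lift it to a compact interval $Z\subset\mathbb R$, and choose a lift $G$ of $f^q$ with $GZ\cap Z\ne\emptyset$. The intervals $W_k=\bigcup_{l\le k}G^lZ$ increase to an interval $W$. If $|W|>2\pi$, we are done.

Otherwise, let $E=\overline W\setminus W$. We have $\overline W=Z\cup G\overline W$ and $GW\subset W$. So every point of $E$ has a preimage in $\overline W$, and all such preimages lie in $E$. Thus $G$ permutes $E$.

Suppose that $e\in E$ is repelling, say $e=\sup W$, and put $b_k=\max W_k$. For large $k$ we have $b_{k+2}=G^2(w_k)$ with $w_k\in W_k$, and necessarily $w_k\to e$. Repulsion gives $b_{k+2}<w_k\le b_k$, which is absurd. So $E$ projects into $A$, and $W\setminus W_k$ projects into $U$ for large $k$. □

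An open interval is *nice* if the orbits of its endpoints never enter it. Pullbacks of nice intervals are nice. The pullback along a first entry to a nice interval has pairwise disjoint $T_0,\dots,T_{n-1}$, so its order is at most $m:=\#\mathrm{Crit}$.

For the rest of this section, $c$ denotes a critical point. Suppose that $c$ is recurrent and not periodic, and put $K=\omega(c)$. A *child* of a nice interval is a pullback of order one with $T_0$ containing a critical point of $K$. We say that $c$ is *persistently recurrent* if $K$ is minimal and every nice interval around a critical point of $K$ has finitely many children.

We need the real bounds for the *enhanced nest* of Kozlovski, Shen and van Strien [10, Section 8]. For critical points of arbitrary integer order they are proved by Clark, van Strien and Trejo [4, Theorem 3.1]. See [4, Section 1] for their validity on the circle, and also [3, Proposition 4.10].

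(F5) Let $c$ be persistently recurrent, and a turning point if $K$ contains one. Suppose that $c$ does not lie in arbitrarily short periodic intervals. Then every sufficiently small nice interval around $c$ has pullbacks $I_0\supset I_1\supset\dots\ni c$ such that, for some $N$ and $\rho>0$:

(a) $I_{n+1}$ is a pullback of $I_n$ of order at most $N$, under a positive iterate $g_n$ of $f$;

(b) the concentric interval $(1+2\rho)I_n$ meets $K$ only inside $I_n$;

(c) for each $\theta>0$ there is $\theta'>0$ such that, if some first return domain to $I_n$ meets $K$ and has length at most $\theta'|I_n|$, then $|I_{n+3}|\le\theta|I_n|$.

6.2. *Proof of Proposition 3.* Suppose that $P\cap\mathrm{Crit}\ne\emptyset$. No point of this set is periodic. The relation "$c'$ lies in the closure of $\{f^nc:n\ge1\}$" is transitive, and $P$ is closed and forward invariant. So we can choose $c\in P\cap\mathrm{Crit}$ of one of two kinds.

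*Case 1.* The closure of the orbit of $f(c)$ contains no critical point.

*Case 2.* The point $c$ is recurrent, and every critical point of $K=\omega(c)$ has $\omega$-limit set $K$. In this case we take $c$ to be a turning point if $K$ contains one.

Orient the circle so that $c$ is accumulated from the right by repelling periodic points in Case 1, and by its own orbit in Case 2. Say that $Y$ *covers* $Z$ if a lift of a positive iterate of $f$ maps a lift of $Y$ over a lift of $Z$. Call an interval *returning* if it covers $[c,c+\eta]$ for some $\eta>0$. The following situation is impossible.

(∗) There are a fixed returning interval $\Phi$, numbers $d_k\to0$, intervals $Y_k\subset[c,c+d_k]$ and times $n_k$ such that $Y_k$ covers $\Phi$ under $f^{n_k}$ and $\sup_{Y_k}|(f^{n_k})'|=o(d_k^{-2})$.

Indeed, after a fixed number of further steps $Y_k$ would cover itself. It would then contain a periodic point with multiplier $o(d_k^{-2})$. This point is repelling for large $k$, since $c\notin A$, and that contradicts Proposition 2.

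*Case 1.* Take repelling periodic points $p_k\downarrow c$. Put $d_k=2(p_k-c)$ and $Y_k=[c,c+d_k]$. By non-flatness, $f(p_k)$ divides $fY_k$ into comparable parts.

Fix a small $\delta$, and let $n_k$ be the first time that $|f^{n_k}Y_k|\ge\delta$. By (F1), applied near the orbit of $f(c)$, this time exists and $f^{n_k-1}$ has bounded distortion on $fY_k$. Hence $|(f^{n_k})'|\le C/d_k$ on $Y_k$, and $f^{n_k}Y_k$ contains a ball of fixed radius about $f^{n_k}p_k$.

Along a subsequence, one closed interval $\Phi$ lies in all the $f^{n_k}Y_k$ and contains all the $f^{n_k}p_k$. The images of $\Phi$ contain all the $p_k$. By Lemma 7, a single image contains infinitely many of them. So $\Phi$ is returning, and (∗) holds.

*Case 2.* We proceed in four steps.

*Step 1: puzzle pieces.* By Lemma 7, every one-sided neighborhood of $c$ is returning. Since $c$ is not periodic, each contains a compact returning interval that omits $c$. Choose such intervals
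$$V_-\subset(c-\delta_1/4,c),\qquad V_+\subset(c,c+\delta_1/4).$$
Choose $\eta_0$ so that both cover $[c,c+\eta_0]$, and so that this interval lies to the left of $V_+$.

The orbit of $c$ lies in $P$, so repelling periodic points accumulate at $c$ from the right. Let $p\in(c,c+\eta_0)$ be one of them, of period $q$. The images of a small one-sided neighborhood of $p$ under $f^{2q}$ increase. By Lemma 6, they eventually contain $V_-$ or $V_+$. So every one-sided neighborhood of $p$ covers $[c,c+\eta_0]$.

Fix one such point $p_0$, with orbit $O$. Every one-sided neighborhood of $c$ covers a neighborhood of some such $p$, and hence has an image containing $p_0$. Call the components of $S^1\setminus f^{-n}(O)$ *pieces*. They are nice, and their pullbacks are pieces. We have shown that the pieces containing $c$ shrink to $c$ as $n\to\infty$. We have also shown that every one-sided neighborhood of an endpoint of a piece is returning.

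*Step 2: a small piece $I\ni c$ has only finitely many pullbacks of any given order that contain $c$.* Let $a$ be an endpoint of $I$. An iterate of $f$ maps the inner side of $a$ to one side of $p_0$. On that side, close to $p_0$, choose a compact returning interval $\Phi^a$ that omits $p_0$.

Pull $\Phi^a$ back repeatedly along $O$, and then back to $a$. By repulsion and non-flatness, we get intervals $\Phi^a_j\subset I$ that converge geometrically to $a$. Their lengths are comparable to their distances from $a$. Each is mapped onto $\Phi^a$ with derivative at most $C/|\Phi_j^a|$.

Give $I=(a,a')$ the metric $|I|\,dx/((x-a)(a'-x))$. For $L$ large, every interval of length $L$ in this metric contains one of the intervals just constructed, of comparable Euclidean length.

Suppose that there are pullbacks of bounded order containing $c$, with times $n_k\to\infty$. Let $Z_k$ be the ball of radius $L$ about $f^{n_k}c$ in this metric. It is uniformly well inside $I$. Let $d_k>0$ be least with $f^{n_k}(c+d_k)\in\partial Z_k$. The point $c+d_k$ lies in the pullback, so $d_k\to0$.

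Lemma 5 gives $|(f^{n_k})'|\le C|Z_k|/d_k$ on $[c,c+d_k]$. The image of this interval has length at least $L$ in the metric of $I$. So a subinterval is mapped onto $\Phi^a$ or $\Phi^{a'}$ with derivative at most $C/d_k$. Along a subsequence this is (∗), a contradiction.

*Step 3: $c$ is persistently recurrent.* If $K$ is not minimal, then some $y\in K$ has an orbit that avoids the closure of a small piece $I\ni c$. Thus $y$ lies in the closure of no first entry domain to $I$. The orbit of $c$ accumulates at $y$, so it visits infinitely many such domains.

Follow $c$ to its first entry into one of these domains, and then to $I$. This gives pullbacks of $I$ containing $c$, of order at most $2m$ and with unbounded times, contrary to Step 2. Hence $K$ is minimal.

Now suppose that a nice interval $I'$ meeting $K$ has infinitely many children. By minimality, $K\cap\partial I'=\emptyset$. By (F2), we can choose the piece $I\ni c$ so small that all its pullbacks are shorter than $\operatorname{dist}(K,\partial I')$. Follow $c$ to its first entry into a child, then along the child to $I'$, and then to its first entry into $I$. The resulting pullbacks of $I$ have order at most $2m+1$ and unbounded times. This again contradicts Step 2.

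*Step 4: the enhanced nest.* By Step 3 and Lemma 6, (F5) applies, and we may take the $I_n$ to be small pieces.

We first claim that (13) holds on every subinterval of a pullback of $I_n$ that meets $K$, with a constant depending only on the order. Let $(T_j)$ be the pullback, and let $\hat T_j\supset T_j$ be the corresponding pullback of $(1+2\rho)I_n$. Suppose that $\hat T_{j+1}\setminus T_{j+1}$ misses $K$, as (b) guarantees at the last index. The interval $\hat T_j$ is short and meets $K$. So it contains at most one critical point, which belongs to $K$ and therefore maps into $T_{j+1}$. It follows that $\hat T_j\cap f^{-1}T_{j+1}$ is connected, and so equals $T_j$. Hence $\hat T_j\setminus T_j$ misses both $K$ and $\mathrm{Crit}$. By induction the two pullbacks have the same order, and Lemma 5 proves the claim.

If $K$ contains no turning point, then $g_n$ maps $I_{n+1}$ homeomorphically onto $I_n$. It has a fixed point in $\overline{I_{n+1}}$ with multiplier at most $C/|I_{n+1}|$. For large $n$, this contradicts Proposition 2.

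So $c$ is a turning point. Put $\varphi(x)=|f(x)-f(c)|$. This function takes its maximum over $\overline{I_n}$ at both endpoints. The orbit of $c$ comes arbitrarily close to $c$, so it contains a point $y\in I_n$ whose first return $f^ry$ satisfies $\varphi(f^ry)<\varphi(y)$. Let $E$ be the return domain containing $y$. On $\partial E$ we have $\varphi\circ f^r\ge\varphi$. Hence some $x\in\overline E$ satisfies $f(f^rx)=f(x)$.

The point $x'=f^rx\in\overline{I_n}$ is then fixed by $f^r$. Since $|f'(x')|$ and $|f'(x)|$ are comparable, the claim shows that its multiplier is at most $C|I_n|/|E|$. Proposition 2 gives
$$|E|/|I_n|\le C|I_n|^2\to0.$$
By (c), $|I_n|$ decays faster than any exponential.

Finally, let $Y_k=[c,c+d_k]$ be the right half of $\overline{I_k}$, and let $G_k=g_0\circ\dots\circ g_{k-1}$. Applying (13) to each factor gives
$$\sup_{Y_k}|G_k'|\le C^k/d_k=o(d_k^{-2}).$$
The interval $G_kY_k\subset\overline{I_0}$ contains an endpoint of $I_0$ and the point $G_k(c)\in K$. Since $K\cap\partial I_0=\emptyset$, it contains a one-sided neighborhood of that endpoint, of fixed size. This neighborhood is returning by Step 1. Along a subsequence we obtain (∗), which completes the proof. □

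**7. Chain recurrence.** It remains to exclude recurrence that is created by the noise and is invisible to the periodic orbits. We show that such recurrence would give loops of total weight at least a power of $\varepsilon$.

Since $P$ is expanding, there are $\delta,M_0>0$ such that, for small $\varepsilon$,
$$f^nB(x,\varepsilon)\supset\overline B(f^nx,\delta)\qquad\big(x\in P,\ n\ge M_0\log(1/\varepsilon)\big).\tag{14}$$
Call a family of $\varepsilon$-chains *short* if their lengths are $O(\log(1/\varepsilon))$.

**Lemma 8.** *Let $Y$ be a closed interval meeting $J$. There is a finite union $W$ of closed intervals such that:*

(i) *$W$ contains every point that can be reached from $Y$ by an $\eta$-chain for all $\eta>0$;*

(ii) *for small $\varepsilon$, every point of $W\setminus\overline U$ can be reached from $Y$ by a short $\varepsilon$-chain, uniformly in the point.*

PROOF. Start with $W=\overline U\cup\bigcup_{n\ge0}f^nY$. By Lemma 7, this is a forward invariant finite union of closed intervals that satisfies (ii).

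If $\partial W$ contains a periodic point $p$, then $p\in P$, and we add $\bigcup_{n\ge0}f^n\overline B(p,\delta)$ to $W$. Lemma 7 and (14) show that the properties just listed are preserved. The points $p$ used in successive steps are $\delta$-separated, so the process stops.

The finite set $\partial W$ now contains no periodic point. Each of its points therefore enters the interior of $W$ within a bounded time. An $\eta$-chain that leaves $W$ does so within $\eta$ of a boundary point. It then follows the orbit of that point closely and, if $\eta$ is small, re-enters $W$ within a bounded time. So chains starting in $Y$ stay within $o(1)$ of $W$ as $\eta\to0$. This proves (i). □

PROOF OF THEOREM 2. We must show that (iii) implies (i). Clearly $A\cup P\subset\mathcal R$, so by Proposition 3 it suffices to prove the reverse inclusion.

Suppose that $z\in\mathcal R\setminus(A\cup P)$. Then $z\in J$, because the only chain recurrent points in the basins are those of $A$. Choose a minimal set $X\subset\omega(z)$. By (F4), $X\subset P$. Since $z$ is chain recurrent, each point of $X$ is joined to $z$ in both directions by $\eta$-chains, for every $\eta>0$.

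Fix $x\in X$. By (14) and compactness, there are $x'\in X$ and a sequence $\varepsilon\to0$ along which every point of $Y=\overline B(x',\delta/2)$ can be reached from $x$ by a short $\varepsilon$-chain.

Apply Lemma 8 to $Y$. The resulting set $W$ contains $z$, so it contains a closed interval $Y'\ni z$ disjoint from $P\cup\overline U$. Every point of $Y'$ can be reached from $Y$ by a short chain. Applying Lemma 8 to $Y'$ gives a short chain from some point of $Y'$ to $x$. Joining these chains, we obtain a closed $\varepsilon$-chain through $Y'$ of length $n\le C\log(1/\varepsilon)$.

Choose the cutoffs $\kappa_s,\kappa_u$ of Section 4 so that they vanish near $Y'$. Consider the loops whose points lie within $\varepsilon$ of the corresponding points of this chain. On them, each transition density is at least $c/\varepsilon$. So they contribute at least $c^n$ to $a_n(\varepsilon)$ and nothing to $b_n(\varepsilon)$. All terms of (10) are nonnegative at $z=1/2$. Hence, for some $M$ and along our sequence,
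$$\log\frac{D^\varepsilon_{\rm loc}(1/2)}{D^\varepsilon(1/2)}\ge\frac{(c/2)^n}{n}\ge\varepsilon^M.\tag{15}$$

On the other hand, every cycle lies in $A$ or in $P$. By Lemmas 1 and 3, $a_n$ and $b_n$ have the same coefficients $t_{n,k}$. The localized operators are tame by Lemma 2, and $T^\varepsilon$ is tame by assumption. Proposition 1 therefore gives $D^\varepsilon$ and $D^\varepsilon_{\rm loc}$ the same expansion (2). Since $D_0(1/2)\ne0$, the left side of (15) is $O(\varepsilon^{2\nu})$ for every $\nu$. This contradiction shows that $\mathcal R=A\cup P$. □

REMARK 2. For expanding maps, the fact that $D_0$ is entire is due to Ruelle [12]. Here it is a consequence of Proposition 1.

## REFERENCES

[1] Baladi, V. and Young, L.-S. (1993). On the spectra of randomly perturbed expanding maps. *Comm. Math. Phys.* **156** 355–385.

[2] Blank, M. and Keller, G. (1998). Random perturbations of chaotic dynamical systems: stability of the spectrum. *Nonlinearity* **11** 1351–1364.

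[3] Clark, T. and van Strien, S. (2018). Quasisymmetric rigidity in one-dimensional dynamics. arXiv:1805.09284.

[4] Clark, T., van Strien, S. and Trejo, S. (2017). Complex bounds for real maps. *Comm. Math. Phys.* **355** 1001–1119.

[5] Coven, E. M. and Mulvey, I. (1986). Transitivity and the centre for maps of the circle. *Ergodic Theory Dynam. Systems* **6** 1–8.

[6] Cvitanović, P., Dettmann, C. P., Mainieri, R. and Vattay, G. (1998). Trace formulas for stochastic evolution operators: weak noise perturbation theory. *J. Stat. Phys.* **93** 981–999.

[7] Dang, N. V. and Rivière, G. (2021). Pollicott–Ruelle spectrum and Witten Laplacians. *J. Eur. Math. Soc.* **23** 1797–1857.

[8] Gouëzel, S. and Liverani, C. (2006). Banach spaces adapted to Anosov systems. *Ergodic Theory Dynam. Systems* **26** 189–217.

[9] Kozlovski, O. (2000). Getting rid of the negative Schwarzian derivative condition. *Ann. of Math.* **152** 743–762.

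[10] Kozlovski, O., Shen, W. and van Strien, S. (2007). Rigidity for real polynomials. *Ann. of Math.* **165** 749–841.

[11] Kozlovski, O., Shen, W. and van Strien, S. (2007). Density of hyperbolicity in dimension one. *Ann. of Math.* **166** 145–182.

[12] Ruelle, D. (1990). An extension of the theory of Fredholm determinants. *Publ. Math. IHÉS* **72** 175–193.

[13] Mañé, R. (1985). Hyperbolicity, sinks and measure in one dimensional dynamics. *Comm. Math. Phys.* **100** 495–524.

[14] Martens, M., de Melo, W. and van Strien, S. (1992). Julia–Fatou–Sullivan theory for real one-dimensional dynamics. *Acta Math.* **168** 273–318.

[15] Mayberry, J. (2009). Gaussian perturbations of circle maps: a spectral approach. arXiv:0908.1058.

[16] de Melo, W. and van Strien, S. (1993). *One-Dimensional Dynamics.* Springer, Berlin.

[17] Nonnenmacher, S. (2003). Spectral properties of noisy classical and quantum propagators. arXiv:nlin/0301014.

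[18] Ostruszka, A. and Życzkowski, K. (2001). Spectrum of the Frobenius–Perron operator for systems with stochastic perturbation. arXiv:nlin/0106003.

[19] van Strien, S. and Vargas, E. (2004). Real bounds, ergodicity and negative Schwarzian for multimodal maps. *J. Amer. Math. Soc.* **17** 749–782. Erratum: **20** (2007) 267–268.
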